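\documentclass[a4paper]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\lk}{lk}

\title{The Six-Step Bound for Convex Polytopes without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bremner and Schewe proved with a satisfiability solver that a
  $6$-dimensional polytope with $12$ facets has diameter at most $6$,
  and hence that the Hirsch bound holds whenever $n-d\le 6$. We give a
  proof that needs no computation and no enumeration of paths. It
  rests on separation arguments in links and on one pigeonhole count.
  Like the original, it applies to matroid polytopes.
\end{abstract}
\maketitle

Let $\Delta(d,n)$ be the largest diameter of the edge graph of a
$d$-polytope with $n$ facets. The \emph{Hirsch bound}
$\Delta(d,n)\le n-d$ fails in general \cite{Santos}. Its special case
$\Delta(d,2d)\le d$, the \emph{$d$-step bound}, was proved for $d\le5$
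by Klee and Walkup \cite{KW} and for $d=6$ by Bremner and Schewe
\cite{BS}. The latter proof lists the possible types of a shortest
path of length $7$ and refutes each type by computer. The same method
was taken further in \cite{BDHS}. We know of no earlier proof for
$d=6$ that can be checked by hand.

We give such a proof of $\Delta(6,12)=6$. It records which vertex
enters in each pivot out of the two end facets of the polar polytope.
We show that if the same vertex enters too often, then a link of
dimension $3$ or $4$ supplies a short path. A pigeonhole count then
forces a rigid pattern of pivots, which is contradictory.

Several ideas come from earlier work. The pivots at the two ends are
the data of the face diagrams in \cite{KW}. Adler and Dantzig
\cite{AD} treated $d=5$ by growing paths from both ends. The bridges
of Section~\ref{sec:three} are the facets that Santos, Stephen and
Thomas \cite{SST} find in every $4$-prismatoid, and
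Lemma~\ref{lem:one} is a variant of their theorem for small spheres
with one vertex outside the two bases. We do not use these results,
nor any known value of $\Delta$. The only facts about diameters that we
quote are the following reductions.

\begin{lemma}[Klee and Walkup \cite{KW}]\label{lem:kw}
  \leavevmode
  \begin{enumerate}
  \item The value $\Delta(d,2d)$ is attained by two vertices of a
    simple polytope that lie on no common facet.
  \item $\Delta(d,n)\le\Delta(n-d,2(n-d))$.
  \end{enumerate}
\end{lemma}

By polarity we must therefore join two disjoint facets of a simplicial
$6$-polytope with $12$ vertices by a facet path of length $6$. This is
Proposition~\ref{prop:main}. Sections~\ref{sec:three}
and~\ref{sec:four} study the links of edges and of vertices, and
Section~\ref{sec:six} combines the results.

All spheres are simplicial and piecewise linear, so their links are
spheres. We write faces as words, polygons as cyclic lists, and $F-v+w$
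for $(F\setminus\{v\})\cup\{w\}$. The \emph{pivot map} of a facet $F$
sends $v\in F$ to the unique $w\notin F$ for which $F-v+w$ is a facet.
We use two standard facts.
\begin{description}
\item[Closing] If all boundary edges of a disc in a $2$-sphere form
  triangles with the same outside vertex, then this is the only vertex
  outside the disc.
\item[Separation] A subsphere of codimension one separates a sphere,
  and the two facets on any of its maximal faces lie on different
  sides.
\end{description}

\section{Bridges in three-dimensional links}\label{sec:three}

Let $L$ be a $3$-sphere with vertices in $S\sqcup B\sqcup\{p\}$, where
$|S|=5$ and $B$ is a facet with pivot map $\gamma$. The facets
contained in $S$ form the \emph{base}. Some facets $\sigma+\ell$ with
$\sigma\subset S$ and $\ell\in B$ are declared \emph{good}, among them
all those adjacent to a facet of the base. We then also call $\sigma$ a
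good triangle of $\lk(\ell)$. A \emph{bridge} is a facet with two
vertices in $S$ and two in $B$ that is adjacent both to a good facet
and to a facet $B-b+\gamma(b)$.

\emph{Throughout this section we assume that $L$ has no bridge.}

Suppose that $\sigma+\ell$ is good and that $s=\gamma(b)\in\sigma$ for
some $b\in B-\ell$. Call an edge $\varepsilon$ of the polygon
$\lk(s\ell)$ good if $\varepsilon+s+\ell$ is good. Extend $\sigma-s$ to
a maximal path of good edges, and extend $B-b-\ell$ to a maximal path
in $B$. The rest of the polygon consists of two \emph{arcs at $s\ell$},
which we read from $S$ to $B$.

\begin{lemma}\label{lem:arcs}
  Each arc at $s\ell$
  \begin{enumerate}
  \item[(i)] contains $p$, or
  \item[(ii)] starts with an edge in $S$ that is not good, or
  \item[(iii)] is a \emph{detour} $a,b,e_1,\dots,e_m,b_2$ with
    $m\ge1$, $a,e_j\in S$ and $b_2\in B$.
  \end{enumerate}
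  At most one arc has type \textup{(i)} and at most one has type
  \textup{(iii)}.

  If there is a detour, write $B=\{\ell,b,b_1,b_2\}$. Then $\lk(\ell)$
  consists of the triangles $bb_1b_2$ and $sb_1b_2$, a disc $Z_1$
  bounded by $(s,b,b_2)$, and a disc $Z_2$ bounded by $(s,b,b_1)$. The
  $e_j$ are interior to $Z_1$, while $\sigma-s$ and the inner vertices
  of the other arc are interior to $Z_2$. For $i=1,2$ the vertex
  $\gamma(b_i)$ is interior to $Z_i$, and no arc at $\gamma(b_i)\ell$
  is a detour.
\end{lemma}
\begin{proof}
  An arc consisting of one edge would give a bridge. So the second
  vertex of an arc of neither type (i) nor type (ii) is $b$. It is
  followed by vertices of $S$, since the path in $B$ is maximal.

  Given a detour, $s,b,b_1,b_2$ span a complete graph in $\lk(\ell)$,
  and the cyclic order around $s$ distributes the vertices as stated.
  Both discs have interior vertices, so the vertex $\gamma(b_i)$ beyond
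  their edge in $B$ is interior. It is therefore not adjacent to $b_i$
  in $\lk(\ell)$, as a detour would require.
\end{proof}

\begin{lemma}\label{lem:free}
  Suppose that $p\notin\gamma(B)$, and that no good triangle of
  $\lk(\ell)$ shares an edge with a triangle of $\lk(\ell)$ that lies
  in $S$ and is not good. If $\sigma$ is a good triangle of
  $\lk(\ell)$, then it is the only one, and
  $S\setminus\sigma\subset\gamma(B-\ell)$.
\end{lemma}
\begin{proof}
  Let $N$ be the set of elements of $S$ in no good triangle of
  $\lk(\ell)$. It suffices to find two elements of $N$ in
  $\gamma(B-\ell)$. By closing, $\gamma$ is not constant on $B-\ell$,
  so we are done if $\gamma(B-\ell)\subset N$. Otherwise
  Lemma~\ref{lem:arcs} applies. Arcs of type (ii) do not occur, so
  there is a detour. The vertices $\gamma(b_1)$ and $\gamma(b_2)$ are
  distinct. They lie in $N$, since otherwise they would need detours
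  too.
\end{proof}

For the rest of the section let the base consist of the facets $S-s$
with $s\in S_0$, where $|S_0|\ge2$. It is a ball, and a face in $S$
lies outside it exactly when it contains $S_0$. The \emph{label} of a
boundary triangle of the base is the vertex in $B+p$ that completes it
to a facet. By closing,
\begin{equation}\label{eq:label}
  \text{if $\gamma(b)\in S$, some boundary triangle at $\gamma(b)$ has
  its label in $B$.}
\end{equation}

Call $s\in S$ \emph{clean} if $S_0+s$ is not a face. For a clean
boundary vertex $s$, let $O_s$ be the part of $\lk(s)$ outside the
base. It is a disc without chords, with boundary in $S$ and interior
vertices in $B+p$. The interior neighbours in $O_s$ of a boundary
vertex $s'$ form a path, the \emph{trace} of $ss'$. Its ends are the
labels of the two boundary triangles on $ss'$. Hence a facet
$ss'\ell\ell'$ with $\ell,\ell'\in B$ is adjacent to a good facet
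whenever $\ell$ or $\ell'$ is an end of the trace.

\begin{lemma}\label{lem:clean}
  Let $s=\gamma(b)$ be clean, and let a boundary triangle
  $\sigma\ni s$ have a label $\ell\in B-b$. Then $s\ell p$ is a face,
  and we can write $B=\{\ell,b,b_1,b_2\}$ and
  $S\setminus\sigma=\{e,u\}$ so that
  \[
    \gamma(b_1)=u,\quad \gamma(b_2)=p,\quad
    \lk(e\ell)=(s,b,u,b_2),\quad \lk(u\ell)=(e,b,b_2).
  \]
\end{lemma}
\begin{proof}
  All edges of $\lk(s\ell)$ in $S$ are good. So one arc contains $p$
  and the other is a detour. We have $m=1$, since otherwise
  $s\ell e_mb_2$ is a bridge. Put $e=e_1$.

  The path $a,\ell,e$ cuts off a part of $O_s$ whose only interior
  vertex is $b$, because $b_1,b_2,p$ are neighbours of $\ell$ on the
  other side. As there are no chords, $b$ is an end of the trace of
  $se$. The facet $se\ell b$ is not a bridge, so $u=\gamma(b_1)$
  differs from $e$. The interior vertices of $Z_1$ lie in
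  $S\setminus\sigma$, so they are $e$ and $u$. This gives the two links.

  Finally, $\gamma(b_2)$ is interior to $Z_2$, so it is $p$ or lies in
  $\sigma$. In the second case $\lk(\gamma(b_2)\ell)$ has only two
  vertices in $S$. Then neither arc there has type (ii) or (iii), which
  is impossible.
\end{proof}

\begin{lemma}\label{lem:one}
  If $S_0$ is not a face, then $\gamma$ takes the value $p$ at least
  twice.
\end{lemma}
\begin{proof}
  Suppose not. All vertices of $S$ are clean. We claim that whenever
  $\gamma(b)\in S$, every label at $\gamma(b)$ is $b$ or $p$.

  The claim gives a contradiction. Take three elements $b$ with
  $\gamma(b)\in S$. By \eqref{eq:label}, each is the label of a triangle
  that contains $\gamma(b)$ and neither of the other two values. These
  three triangles all contain the remaining two vertices of $S$. But an
  edge lies in only two boundary triangles.

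  Assume that the claim fails, and use the notation of
  Lemma~\ref{lem:clean}. As $\gamma(b_2)=p$, the vertex
  $z=\gamma(\ell)$ lies in $S$. We show that $pb_1b_2$ and $pbb_2$ are
  faces.

  The path $s,\ell,u$ cuts $O_e$ into a disc containing $b$ and a disc
  containing $b_2$. The facets $eu\ell b$ and $eu\ell b_2$ are adjacent
  to $B-b_1+u$ and are not bridges. So the trace of $eu$ is
  $q,b,\ell,b_2,q'$ with $\{q,q'\}=\{b_1,p\}$. The facet $es\ell b_2$ is
  adjacent to $B-b+s$, so the trace of $es$ ends in $\ell,b_2,q'$. If
  $q'=b_1$, then $esb_1b_2$ is a bridge. Hence $q=b_1$ and $q'=p$.

  In $\lk(s)$ the cycle $(\ell,b_2,p)$ separates $b_1$ from $e$, and
  therefore from $b$ and all vertices of $S$. Thus
  \[
    \lk(sb_1)=(\ell,b_2,p).
  \]
  In particular $pb_1b_2$ is a face, $z\ne s$, and no triangle at $s$
  has label $b_1$. No triangle at $z$ has label $b_1$ either: otherwise
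  Lemma~\ref{lem:clean}, with $\ell,b_1$ in place of $b,\ell$, would put
  a vertex of $S$ into $\lk(sb_1)$. Since $b_1$ is an end of the trace
  of $eu$, exactly one triangle has label $b_1$, namely $S-s-z=euw$.

  The only interior neighbour of $b_1$ in $O_e$ is $b$. So the traces
  of $eu$ and $ew$ both begin with $b_1,b$. By closing in $\lk(b_1)$,
  the trace of $uw$ does not. Hence $b_1$ has an interior neighbour
  other than $b$ in $O_u$. Now let $vbb_2$ be the triangle of $O_u$ with
  $v\ne\ell$. We have $v\ne b_1$ because $z\ne u$, and $v\ne e$ by the
  trace of $eu$. If $v$ were in $S$, the path $e,b,v$ would separate
  $b_1$ from $\ell,b_2,p$ in $O_u$. So $v=p$, and $pbb_2$ is a face.

  The triangle $pbb_1$ lies in $B-b_2+p$. Thus $L$ contains the boundary
  of the tetrahedron $pbb_1b_2$, which separates $\ell$ from $z$. But
  $\ell$ is adjacent to $s$, and the base is connected.
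\end{proof}

\begin{proposition}\label{prop:three}
  If $\gamma$ takes the value $p$ at most once, then $|S_0|=2$, and
  $S_0$ is an edge that lies in at most one triangle contained in $S$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:one}, $S_0$ is a face. So $|S_0|\le3$, as $S$ cannot
  contain five facets. Suppose that $S_0$ is a triangle, or an edge in
  several triangles contained in $S$. These triangles cut the outside
  of the base into at least two balls, and each ball has an interior
  vertex. So there are exactly two: one contains $B$, and the other is
  the star of $p$.

  The star of $p$ has the boundary of a tetrahedron or of a bipyramid.
  Refill it with one or two tetrahedra in $S$ that contain $S_0$, and
  then subdivide $S_0$ stellarly by a new vertex $p$. The new sphere
  has the same base and the same map $\gamma$, and $S_0$ is not a face
  of it. Its facets avoiding $p$ are facets of $L$, so it has no
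  bridge. This contradicts Lemma~\ref{lem:one}.
\end{proof}

\section{Four-dimensional links}\label{sec:four}

\begin{lemma}\label{lem:linking}
  Let $A=a_0\dots a_4$ be a facet of a $4$-sphere with pivot map
  $\varphi$. If $\varphi(a_0)=\varphi(a_1)=t$ and
  $\varphi(a_2)=\varphi(a_3)=t'\ne t$, then $a_0a_1t$ and $a_2a_3t'$
  are not both faces.
\end{lemma}
\begin{proof}
  Suppose they are. The link of $a_2a_3a_4$ is $(a_0,a_1,t)$. The cone
  over this link from the barycentre of $a_2a_3a_4$, together with the
  triangle $a_0a_1t$, is a $2$-sphere. It meets the boundary of
  $a_2a_3a_4t'$ in exactly one point, transversally. But two $2$-spheres
  in a $4$-sphere have even intersection number.
\end{proof}

\begin{proposition}\label{prop:four}
  Let $M$ be a $4$-sphere with disjoint facets $A$ and $C$ and at most
  one further vertex $p$. Let $\varphi$ and $\gamma$ be the pivot maps
  of $A$ and $C$, and suppose that no path of length $5$ joins $A$ to
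  $C$.
  \begin{enumerate}
  \item[(a)] If $\gamma$ takes the value $p$ at most once, then
    $\varphi$ repeats at most one value in $C$, and takes it only twice.
  \item[(b)] If neither map takes the value $p$, then both are
    injective.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $t\in C$ be a repeated value of $\varphi$. We apply
  Section~\ref{sec:three} to $L=\lk(t)$, with $S=A$, $B=C-t$ and
  $S_0=\varphi^{-1}(t)$. Declare $\sigma+\ell$ good if $\sigma+\ell+t$
  has distance $2$ from $A$. A bridge would give a path of length $5$.
  So Proposition~\ref{prop:three} shows that $S_0=\{s_0,s_1\}$ and that
  $s_0s_1t$ is a face. With Lemma~\ref{lem:linking} this proves (a).

  For (b), suppose by symmetry that such a $t$ exists. At most one of
  the three vertices in $S\setminus S_0$ is not clean. By
  Lemma~\ref{lem:clean} and \eqref{eq:label},
  \begin{equation}\label{eq:clean}
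    \text{if $\gamma(b)$ is clean, its labels lie in $\{b,p\}$ and
    include $b$.}
  \end{equation}

  \emph{Step 1: if $s_0s_1c$ is a face of $L$ with $c\in S$, then
  $c\notin\gamma(B)$.} Suppose $c=\gamma(b)$, and let $r,r'$ be the
  other two vertices of $S$. In $\lk_L(c)$ the edge $s_0s_1$ cuts the
  outside of the base into discs bounded by $(s_0,r,s_1)$ and
  $(s_0,r',s_1)$. One of them, say the first, avoids $p$. If a triangle
  $cs_ir$ had a label $\ell\in B-b$, the arcs at $c\ell$ would have
  types (ii) and (iii). This needs four vertices of $S$, and the disc
  has only three. So both triangles $cs_ir$ have label $b$. By
  Lemma~\ref{lem:free}, $cs_0s_1b$ is a facet of $L$ that is not good.

  Now $\lk_M(c)$ contains the boundary of the tetrahedron $s_0s_1rb$.
  Unless $\varphi(r')=b$, this separates $r'$ from $\varphi(r')$. But in
  that case the facets $A-s_0+t$ and $C-b+c$ provide the path
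  $r',t,\varphi(r')$. So $\varphi(r')=b$. Then $cs_0s_1bt$ is adjacent
  to $A-r'+b$, and $cs_0s_1b$ is good after all.

  \emph{Step 2: we may assume that $\gamma$ is injective on $B$.} By
  \eqref{eq:clean} and Step~1, a value $s$ that $\gamma$ repeats on $B$
  lies in $S_0$. Then $\varphi$ is injective on $A-s$ by (a). So we can
  exchange $A$ and $C$ and use $s$ in place of $t$.

  \emph{Step 3: the contradiction.} Now $\gamma(B)$ contains two clean
  vertices $r=\gamma(b)$ and $r'=\gamma(b')$. By \eqref{eq:clean} both
  triangles $s_irr'$ have label $p$. The remaining vertex $c$ is not in
  $\gamma(B)$, or else all labels would be $p$. Hence $s_i=\gamma(b_i)$
  for $i=0,1$, where $B=\{b,b',b_0,b_1\}$. The triangles $s_icr$ have
  labels in $\{b,p\}$, and the triangles $s_icr'$ have labels in
  $\{b',p\}$.

  By \eqref{eq:label}, each of $r,r',s_0,s_1$ lies in a triangle with
  label in $B$. Up to symmetry, either $s_0cr$ and $s_1cr'$ are the only
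  such triangles, or both triangles $s_icr$ have label $b$. In the first
  case $L$ contains the boundary of $s_0crp$. This separates $b$ from
  $r'$, although $b,b',r'$ is a path.

  In the second case $s_0s_1c$ is a face by Lemma~\ref{lem:free}, and
  the traces of $rc$ and $rr'$ are the single vertices $b$ and $p$.
  Consider the vertices beyond the three edges of $B-b$ in $O_r$. None
  is $b$, as $\gamma$ is injective, and by closing not all are $p$. So
  one of them is, say, $s_0$. The trace of $rs_0$, which runs from $b$
  to $p$, therefore begins with $b,\lambda,\lambda'$, where
  $\lambda,\lambda'\in B$. As $s_0rb\lambda$ is not a bridge,
  $\lambda=b_0$.

  In $\lk_L(s_0)$ the cycle $(r,b,\lambda')$ separates $b_0$ from $c$.
  So it also separates $b_0$ from the neighbours $s_1$ and $r'$ of $c$,
  and from the neighbour $p$ of $r'$. The triangle on $bb_0$ other than
  $rbb_0$ thus lies in $B$. This makes $s_0$ a repeated value of
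  $\gamma$ on $B$, a contradiction.
\end{proof}

\section{The case $\Delta(6,12)$}\label{sec:six}

Let $K$ be the boundary of a simplicial $6$-polytope, or of a uniform
matroid polytope of rank $7$, whose vertex set is the disjoint union of
two facets $X$ and $Y$. In both cases $K$ is a piecewise linear
$5$-sphere \cite[Chapters 4 and 9]{OM}.

\begin{proposition}\label{prop:main}
  The facets $X$ and $Y$ are joined by a path of length $6$.
\end{proposition}

Assume that they are not. Let $f\colon X\to Y$ and $g\colon Y\to X$ be
the pivot maps. Everything below also holds with $X$ and $Y$ exchanged.

Call $x\in X$ \emph{single} if it is alone in its fibre of $f$. For
such an $x$ and $x'\in X-x$, the polygon $\lk(X-x-x')$ consists of the
edge $xx'$ and a path in $Y$ from $f(x)$ to $f(x')$. We call this path
the \emph{route} from $x$ to $x'$, and write $h_x(x')$ for its second
vertex. The next lemma is our only use of convexity.

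\begin{lemma}\label{lem:order}
  Let $x$ be single, and let $t$ be an inner vertex of $m$ of the five
  routes from $x$. Suppose that $f$ is injective, or that $t$ is its
  only repeated value and is taken twice. Then $h_x$ takes at most $5-m$
  values.
\end{lemma}
\begin{proof}
  Rotate a hyperplane about the ridge $X-x$ through the polytope,
  starting at the facet $X-x+f(x)$. For vertices in general position it
  meets the elements of $Y$ in a linear order $\prec$. In the quotient
  polygon at $X-x-x'$ this hyperplane is a line rotating about the
  vertex $x'$. So every route from $x$ is increasing. For a matroid
  polytope, take the order of the acyclic rank $2$ contraction by
  $X-x$, and the polygon of extreme points of the rank $3$ contraction
  by $X-x-x'$.

  Let $m\ge1$ and $W=\{y: f(x)\prec y\preceq t\}$. By the hypothesis on
  $f$, at least $|W|$ routes end in $W$. Another $m$ routes pass through
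  $t$ and end outside $W$. All these routes have their second vertex in
  $W$.
\end{proof}

We now translate the two previous sections into statements about $K$.

\begin{lemma}\label{lem:rules}
  Let $x\in X$.
  \begin{enumerate}
  \item[(a)] Let $t\in Y$ with $x\in g(Y-t)$, and suppose that
    $S_0=f^{-1}(t)\setminus\{x\}$ has at least two elements. Then
    $|S_0|=2$, and $S_0+x+t$ is a face with at most one vertex of $X$ in
    its link.
  \item[(b)] If $f$ repeats two values $t,t'$ on $X-x$, then
    $g^{-1}(x)$ is contained in $\{t\}$ or in $\{t'\}$.
  \item[(c)] If $x$ is single and $|g^{-1}(x)|\le1$, then $h_x$ takes at
    least four values.
  \item[(d)] If $x$ is single and $x\notin g(Y)$, then $h_x$ is
    injective, and $g$ is injective on $Y-f(x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $L=\lk(xt)$ and $S=X-x$. Declare $\sigma+\ell$ good if
  $\sigma+\ell+x+t$ has distance $2$ from $X$. The facets of $L$
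  contained in $Y-t$ form a nonempty ball. If there are at most two, let
  $B$ be one of them and $p$ the remaining vertex of $Y-t$. Then
  $\gamma$ takes the value $p$ at most once. A bridge would give a path
  of length $6$, so Proposition~\ref{prop:three} applies.

  If the ball has four facets, first replace it by one tetrahedron. If
  it has three, it is a bipyramid, and we replace it by two tetrahedra.
  This is possible because the equatorial triangle is not a face: it
  would cut the outside into two balls, each containing a vertex of the
  connected base. The ball keeps its boundary, so a bridge would still
  give a path of length $6$ in $K$.

  (b) Otherwise (a) applies to both $t$ and $t'$, and contradicts
  Lemma~\ref{lem:linking} in $\lk(x)$.

  (c), (d) Apply Proposition~\ref{prop:four} to $M=\lk(f(x))$, with
  $A=X-x$, $C=Y-f(x)$ and $p=x$. Its pivot maps are $h_x$ and the
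  restriction of $g$.
\end{proof}

\begin{lemma}\label{lem:bij}
  The maps $f$ and $g$ are bijections.
\end{lemma}
\begin{proof}
  The letters (a)--(d) refer to Lemma~\ref{lem:rules} and its mirror
  image. Suppose that $|f^{-1}(t)|\ge3$. By (a), this fibre has exactly
  three elements and contains $g(Y-t)$. Again by (a), $g$ takes no value
  three times on $Y-t$. So it repeats two values there, and (b) gives
  $|f^{-1}(t)|\le1$, a contradiction. Hence all fibres have at most two
  elements. Let $f$ have $i$ repeated values and $g$ have $j$.

  \emph{The case $i=3$} contradicts (b) for $x=g(y)$ with
  $y\notin f(X)$. So $i,j\le2$.

  \emph{The case $i=1$.} Let $f(s_0)=f(s_1)=t$ and $R=X-s_0-s_1$. Let
  $\Theta$ be the graph induced on $R$ by $\lk(s_0s_1t)$. By (a), every
  element of $U=R\cap g(Y-t)$ is a vertex of $\Theta$ of degree at most
  one.

  If $\Theta$ is nonempty, it is connected. Indeed, the subcomplex of
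  $\lk(t)$ induced on $X$ is acyclic by Alexander duality, since the
  other vertices span a simplex. It is the union of the acyclic complex
  generated by $X-s_0$ and $X-s_1$ with the cone $s_0s_1*\Theta$. By
  Mayer--Vietoris their intersection, the suspension of $\Theta$, is
  acyclic.

  If $R-r-r'$ is an edge of $\Theta$, then $t$ is an inner vertex of the
  route from $r$ to $r'$. So Lemma~\ref{lem:order}, (c) and (d) show
  that at most one edge of $\Theta$ avoids $r\in R$ if
  $|g^{-1}(r)|\le1$, and that none does if $r\notin g(Y)$.

  If $|U|\ge3$, then $\Theta$ is a star with three leaves. Each leaf is
  avoided by two edges, so $j\ge3$, which is impossible. Otherwise
  $R\setminus U$ has two elements $r,r'$ with $r\notin g(Y)$ and
  $|g^{-1}(r')|\le1$. By (d) we have $j\le1$. Hence $|g(Y-t)|\ge4$ and
  $|U|=2$. All edges of the connected graph $\Theta$ contain $r$, so
  both elements of $U$ are joined to $r$. These two edges avoid $r'$, a
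  contradiction. So $i,j\ne1$.

  \emph{The case $i=2$.} By (d), no $y\notin f(X)$ is single, so $j=2$.
  Take a single $x\in X$. By (d) it is a value of $g$. By (b),
  $g^{-1}(x)=\{t\}$ for a repeated value $t$ of $f$. Thus $t$ is single,
  and $g$ repeats two values on $Y-t$. Now (b) gives $|f^{-1}(t)|\le1$,
  a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  For pairs $I\subset X$ and $J\subset Y$, call a facet
  $(X\setminus I)\cup J$ good if it has distance $2$ from $X$, that is,
  if $f(I)$ meets $J$. We claim that a facet $(X\setminus I')\cup J$
  adjacent to a good facet $(X\setminus I)\cup J$ is good. Otherwise we
  can write $I=\{x,x'\}$, $I'=\{x',x''\}$ and $J=\{f(x),t\}$, with
  $f(x'),f(x'')\notin J$. Then $t$ is an inner vertex of the routes from
  $x'$ to $x$ and from $x'$ to $x''$. This contradicts
  Lemmas~\ref{lem:order} and~\ref{lem:rules}(c).

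  Let $x\in X$ and $y\in Y$ satisfy $f(x)\ne y$ and $g(y)\ne x$. Take
  \[
    L=\lk(f(x)g(y)),\qquad S=X-g(y),\qquad B=Y-y-f(x),\qquad p=y .
  \]
  Then $\gamma$ is the restriction of $h_y$ and avoids $p$, and there is
  no bridge. By the claim, Lemma~\ref{lem:free} applies to every
  $\ell\in B$.

  Suppose that $h_x(x')=h_x(x'')=\ell$ with $x'\ne x''$. Since $2+3<6$,
  there is a $y\notin\{f(x),\ell\}$ with $g(y)\notin\{x,x',x''\}$. Then
  $\lk_L(\ell)$ has two good triangles, contrary to
  Lemma~\ref{lem:free}. So every $h_x$ is injective. By
  Lemma~\ref{lem:order} no route has an inner vertex, so $h_x$ agrees
  with $f$. By symmetry every $h_y$ agrees with $g$.

  Finally, fix $x$ and a pair $I=\{x,x'\}$ that contains $g(f(x))$.
  Choose $y\notin f(I)$ with $g(y)\notin I$, and put $\ell=f(x')$. Then
  $S\setminus I$ is a good triangle of $\lk_L(\ell)$, and
  Lemma~\ref{lem:free} gives $I\subset g(B-\ell)$. This is impossible,
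  because $g$ is injective and $f(x)\notin B$.
\end{proof}

Proposition~\ref{prop:main} and Lemma~\ref{lem:kw}(1) give
$\Delta(6,12)\le6$, and the cube shows that
\[
  \Delta(6,12)=6 .
\]
Taking products with a $(6-k)$-cube, we get $\Delta(k,2k)\le k$ for all
$k\le6$. By Lemma~\ref{lem:kw}(2), it follows that $\Delta(d,n)\le n-d$
whenever $n-d\le6$.

\section{Conclusion}

We have recovered the main theorem of \cite{BS}, including its form for
disjoint facets of matroid polytopes. The further computation
$\Delta(4,11)=6$ of that paper is not treated here.

Apart from the linear order in Lemma~\ref{lem:order}, the proof of
Proposition~\ref{prop:main} uses only the fact that $K$ is a piecewise
linear sphere. It would be interesting to remove this order, and so
cover all such spheres. The case $d=7$ seems to need a new idea, since
Section~\ref{sec:three} depends on there being only one vertex outside
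$S\cup B$.

\end{document}
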